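\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\SpF}{\mathrm{Sp}\mathcal{F}_{2n}}
\newcommand{\Trop}{\mathrm{Trop}(\SpF)}
\newcommand{\ideal}{\mathfrak{I}}
\newcommand{\ini}{\mathrm{in}}
\newcommand{\dlog}{\mathrm{dlog}\,}
\newcommand{\ov}{\overline}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\RR}{\mathbb{R}}
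\newcommand{\CC}{\mathbb{C}}
\newcommand{\bv}{\mathbf{v}}

\title[Prime cones of tropical symplectic flag varieties]{Maximal prime cones of tropical symplectic flag varieties: facets and enumeration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Balla and Fang found the facets of one maximal prime cone in the tropical flag variety of $\mathrm{Sp}_{2n}$, the cone of the FFLV polytope. We give the facets and rays of such a cone for every marked chain-order polytope of type ${\tt C}_n$. These $2^{(n-1)^2}$ cones are simplicial. We then show that the total number of maximal prime cones is $2^{\Theta(n^3)}$, and that some of them have at least $4^{n-O(\log n)}$ facets. The lower bounds come from a hyperplane arrangement indexed by lattice paths. The upper bound comes from a vanishing theorem applied to the logarithmic Gauss map.
\end{abstract}

\maketitle

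\section{Introduction}

\subsection{Motivation}
A maximal cone of a tropical variety is \emph{prime} if its initial ideal is prime. Such a cone gives a degeneration to an irreducible toric variety, and a valuation for which the coordinates form a Khovanskii basis \cite{KM19}. For a flag variety in its Pl\"ucker embedding one would like to know what these cones look like and how many there are. Speyer and Sturmfels \cite{SS04} answered both questions for $\mathrm{Gr}(2,n)$. For complete flag varieties, full lists have been computed in small rank: see \cite{BLMM17} for types ${\tt A}_3$ and ${\tt A}_4$, and \cite{JKSV26} for type ${\tt G}_2$.

In type ${\tt A}$ and arbitrary rank, the facets are known for the cone of the Feigin--Fourier--Littelmann--Vinberg (FFLV) polytope \cite{FFFM19} and for that of the Gelfand--Tsetlin polytope \cite{Mak22a}. These two polytopes are the extreme members of the family of marked chain-order polytopes \cite{ABS11,FF16,FFLP20}. Every member of the family gives a toric degeneration \cite{Fuj21,Mak22b}.

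\subsection{Symplectic case}
Let $\SpF$ be the complete flag variety of $\mathrm{Sp}_{2n}(\CC)$, and let $\Trop$ be its tropicalization with respect to all Pl\"ucker coordinates, with the Gr\"obner fan structure. Balla and Fang \cite[Theorem 1.1]{BF23} described the facets of one maximal prime cone of $\Trop$, whose toric variety is that of the symplectic FFLV polytope.

Makedonskyi and Makhlin \cite{MM24} later obtained a Gr\"obner degeneration of $\SpF$ for every marked chain-order polytope $Q_O(\lambda)$ of type ${\tt C}_n$, working with a linearly independent set of Pl\"ucker coordinates. To our knowledge, the facets of the corresponding cones have not been determined, and no larger family has been constructed. Even with its Weyl group translates, this family has at most $2^{n^2+O(n\log n)}$ members.

Our first result extends the theorem of Balla and Fang to all these polytopes.

\begin{theorem}[Theorem \ref{Thm:Facets}]\label{Thm:Intro1}
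For every marked chain-order polytope $Q_O(\lambda)$ of type ${\tt C}_n$ with $\lambda$ regular, there is a maximal prime cone $\cC_O$ of $\Trop$ whose Gr\"obner degeneration is the toric variety of $Q_O(\lambda)$. Modulo its lineality space, $\cC_O$ is simplicial. Its $n(n-1)$ facets are given by \eqref{Eq:Facet1} and \eqref{Eq:Facet2}, and its rays by \eqref{Eq:Rays}. There are $2^{(n-1)^2}$ distinct cones $\cC_O$.
\end{theorem}

One might expect this picture to be typical, so that all maximal prime cones are simplicial and their number is exponential in $\dim\SpF=n^2$. Both expectations are false. Our main result gives the correct order of growth.

\begin{theorem}\label{Thm:Main}
Let $N(n)$ be the number of maximal prime cones of $\Trop$.
\begin{enumerate}
\item We have $N(n)=2^{\Theta(n^3)}$. More precisely,
\[
\Big(\frac{2}{27}-o(1)\Big)n^3\ \le\ \log_2N(n)\ \le\ 2n^3+n^2\log_2(2n^2).
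\]
\item For $n\ge4$, some maximal prime cone has at least $\mathrm{Cat}_{n-2}/n^2=4^{n-O(\log n)}$ facets, where $\mathrm{Cat}_m=\frac1{m+1}\binom{2m}{m}$.
\end{enumerate}
\end{theorem}

The proofs have three main ingredients.
\begin{enumerate}
\item[(a)] In type ${\tt C}$ the Pl\"ucker coordinates satisfy linear relations, and the redundant coordinates can subdivide a cone. For Theorem \ref{Thm:Intro1} we show that they do not, by a rank estimate along each ray.
\item[(b)] For the lower bounds we construct a toric degeneration for which they do. The resulting walls form an explicit arrangement of exponentially many hyperplanes, and each region gives a maximal prime cone (Proposition \ref{Prop:Regions}).
\item[(c)] For the upper bound we show that $N(n)$ is at most the second logarithmic plurigenus of the open set where no Pl\"ucker coordinate vanishes (Proposition \ref{Prop:Genus}).
\end{enumerate}

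For related counts with no primeness condition, see \cite{JS15} on $f$-vectors of tropical varieties and \cite{ACGG26} on coherent matching fields.

We do not determine the leading constant in Theorem \ref{Thm:Main}~(1), and we do not list all facets of the cones in (b). Those cones have distinct initial ideals but isomorphic toric varieties. The number of isomorphism classes of toric Gr\"obner degenerations of $\SpF$ therefore remains open.

\subsection{Organisation of the paper}
Section \ref{Sec:Prelim} sets up a chart on $\SpF$ and a criterion for maximal prime cones. Theorem \ref{Thm:Intro1} is proved in Section \ref{Sec:MCOP}. The lower bounds of Theorem \ref{Thm:Main} are proved in Section \ref{Sec:Arr}, and the upper bound in Section \ref{Sec:Upper}.

\section{Preliminaries: symplectic flags and their tropicalization}\label{Sec:Prelim}

Throughout, $n\ge2$ and $[k]=\{1,\dots,k\}$. Initial forms consist of the terms of \emph{least} weight.

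\subsection{Pl\"ucker coordinates}
Index the coordinates of $\CC^{2n}$ by $1<\dots<n<\ov n<\dots<\ov1$, with $\ov{\ov{i}}=i$. The symplectic form is $\omega(u,v)=\sum_{i=1}^n(u_iv_{\ov i}-u_{\ov i}v_i)$. Put $\|i\|=\|\ov i\|=i$ and $E_l=\{1,\ov1,\dots,l,\ov l\}$.

Let $\cP$ be the set of $J\subseteq E_n$ with $1\le|J|\le n$. Let $\ideal\subseteq\mathcal S=\CC[X_J\mid J\in\cP]$ be the ideal of $\SpF$, the variety of complete isotropic flags. We give $X_J$ the degree $\omega_{|J|}$. The component of $\mathcal S/\ideal$ of degree $\lambda$ has the dimension of the irreducible representation $V_\lambda$. As in \cite{BF23},
\[
\Trop=\{\bv\in\RR^{\cP}\mid \ini_\bv(\ideal)\text{ contains no monomial},\ \bv([k])=0\text{ for }k\in[n]\}.
\]
This is a pure fan of dimension $n^2$, in which two points lie in the relative interior of the same cone if and only if they have the same initial ideal \cite{MS15}.

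We write dominant weights as partitions $\lambda_1\ge\dots\ge\lambda_n\geq0$. A \emph{King tableau} is a semistandard tableau with entries in $[2n]$ whose entries in row $i$ are at least $2i-1$. There are $\dim V_\lambda$ King tableaux of shape $\lambda$ \cite{Kin76}.

For $J\in\cP$ and $0\le l\le n$ put
\[
h_l(J)=l-|J\cap E_l|.
\]
This sequence starts at $0$, has steps $0,\pm1$, and ends at $n-|J|\ge0$. We call $q$ a \emph{zero of $J$} if $h_q(J)=0$, and we call $J$ \emph{admissible} if all $h_l(J)\ge0$. If $E_n$ is renumbered so that each $E_l$ becomes $[2l]$, the admissible sets are the one-column King tableaux.

An element $x\in J$ is \emph{unpaired} if $\ov x\notin J$. Let $J^+$ be the unique set with the same unpaired elements as $J$ and with $h_l(J^+)=|h_l(J)|$ for all $l$. It is admissible, and $|J^+|=|J|$. For example, $\{1,\ov1\}^+=\{2,\ov2\}$.

\subsection{A chart}
We define an $n\times2n$ matrix $Z=(z_{i,x})$. The entries with $\|x\|\ge i$ are independent variables, and $z_{i,x}=0$ for $x<i$. The remaining entries $z_{j,\ov i}$, $i<j$, are called \emph{dependent}. They are determined, by descending induction on $i$, by the orthogonality of rows $i$ and $j$:
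\begin{equation}\label{Eq:Iso}
z_{i,i}\,z_{j,\ov i}=\sum_{r=i+1}^n\big(z_{i,\ov r}\,z_{j,r}-z_{i,r}\,z_{j,\ov r}\big).
\end{equation}
They are Laurent polynomials in which only the $z_{i,i}$ are inverted.

Let $p_J$ be the minor of $Z$ with rows $[|J|]$ and columns $J$. Every isotropic flag on which no $X_{[k]}$ vanishes is spanned by the rows of such a matrix, and the rows may be rescaled. Hence $\ideal$ is the kernel of $X_J\mapsto p_J$. With $p_\emptyset=1$ we have
\begin{equation}\label{Eq:Basic}
z_{i,x}=p_{[i-1]\cup\{x\}}/p_{[i-1]}\qquad(\|x\|\ge i).
\end{equation}

A \emph{weight} $w=(w_{i,x})$ assigns a real number to each independent variable. Each $p_J$ is homogeneous in the variables of each row, so adding a constant to a row of $w$ does not change $\ini_w(p_J)$. Let $W\cong\RR^{n^2}$ be the space of weights with all $w_{i,i}=0$.

\begin{lemma}\label{Lem:Dep}
Let $w_{i,x}=\gamma_{\|x\|}$, where $\gamma_1\le\dots\le\gamma_n$. Then every monomial of a dependent entry $z_{j,\ov i}$ has weight at least $2\gamma_{i+1}-\gamma_i$.
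\end{lemma}

\begin{proof}
By descending induction on $i$, every monomial of an entry in column $r$ or $\ov r$, $r>i$, has weight at least $\gamma_r\ge\gamma_{i+1}$. Now apply \eqref{Eq:Iso}.
\end{proof}

\subsection{From weights to maximal prime cones}
We call $w\in W$ a \emph{sagbi weight} if every $\ini_w(p_J)$ is a single term $\alpha_Jz^{m_J}$ and, for every $\lambda$, the products of the $z^{m_J}$ of degree $\lambda$ include at least $\dim V_\lambda$ distinct monomials. In this case put
\[
\cK(w)=\{w'\in W\mid \langle w',m_J\rangle\le\langle w',m\rangle\text{ for all $J$ and all monomials $z^m$ of }p_J\}.
\]

\begin{lemma}\label{Lem:Cone}
Let $w$ be a sagbi weight. The linear map $\Psi:w'\mapsto(\langle w',m_J\rangle)_{J\in\cP}$ sends $\cK(w)$ isomorphically onto a maximal prime cone of $\Trop$. Its inverse is given by $w'_{i,x}=\bv([i-1]\cup\{x\})$. The initial ideal of this cone is the kernel of $X_J\mapsto\alpha_Jz^{m_J}$.
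\end{lemma}

\begin{proof}
The formula for the inverse follows from \eqref{Eq:Basic}. The cone $\cK(w)$ is full dimensional, and its interior consists of the weights giving the same initial terms as $w$.

Let $w'$ be an interior point and $\bv=\Psi(w')$. We use the standard argument of \cite[Chapter 11]{Stu96}. Taking lowest terms in a relation among the $p_J$ shows that $\ini_\bv(\ideal)$ lies in the stated kernel. In degree $\lambda$ the first ideal has codimension $\dim V_\lambda$, and the second has at least this codimension. So they are equal. The kernel is prime and contains no monomial. Thus $\Psi$ maps the interior of $\cK(w)$ into the relative interior of a single prime cone $\cC$. For dimension reasons, $\cC$ is maximal and spans $\Psi(W)$.

Suppose that $\cC\ne\Psi(\cK(w))$. Then $\cC$ contains a point $\bv=\Psi(w')$ such that $w'\notin\cK(w)$ and the $n^2$ coordinates of $w'$ are linearly independent over $\mathbb Q$. For some $J$, the minor $p_J$ has a unique term of least $w'$-weight, and this weight is smaller than $\bv(J)$. Substitute $X_{[i-1]\cup\{x\}}/X_{[i-1]}$ for $z_{i,x}$ in $X_J-p_J$, with $X_\emptyset=1$, and clear denominators. We obtain an element of $\ideal$ whose $\bv$-initial form is a single term. This contradicts $\bv\in\Trop$.
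\end{proof}

In particular, two sagbi weights give the same cone if and only if they give the same initial terms $\ini_w(p_J)$.

\section{Cones from marked chain-order polytopes}\label{Sec:MCOP}

\subsection{The polytopes}
Let $P=\{(i,t)\mid i\in[n],\ 2i-1\le t\le2n\}$, with the partial order generated by $(i,t+1)\prec(i,t)\prec(i+1,t+1)$. This is the Gelfand--Tsetlin poset of type ${\tt C}_n$. Fix a subset $O\subseteq P$ containing all the elements $(i,2n)$.

The \emph{marked chain-order polytope} $Q_O(\lambda)$ consists of the $y\in\RR_{\ge0}^P$ such that $y_{i,2n}=\lambda_i$ for all $i$, and
\[
y_{q_1}+\dots+y_{q_r}\le y_{q_0}
\]
for every chain $q_0\prec q_1\prec\dots\prec q_r$ with $q_0\in O$ and $q_1,\dots,q_{r-1}\notin O$. The smallest $O$ gives the symplectic FFLV polytope. The choice $O=P$ gives the Gelfand--Tsetlin polytope. Its lattice points $g$ correspond to King tableaux, where $g_{i,t}$ counts the entries $\le t$ in row $i$.

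We use the following form of the transfer map \cite{ABS11,FFLP20}:
\begin{equation}\label{Eq:Transfer}
\phi(g)_q=g_q\quad(q\in O),\qquad \phi(g)_q=\min_{q'\text{ covered by }q}g_{q'}-g_q\quad(q\notin O).
\end{equation}
It is a bijection from the lattice points of $Q_P(\lambda)$ to those of $Q_O(\lambda)$. Indeed, the chain inequalities for $\phi(g)$ follow by telescoping. Conversely, solving \eqref{Eq:Transfer} for $g$ expresses $g_q$, $q\notin O$, as the minimum of $y_{q_0}-y_{q_1}-\dots-y_{q_r}$ over the saturated chains as above that end in $q$. The inequalities of $Q_O(\lambda)$ then say that $g$ is nonnegative and order reversing.

\subsection{The degree cone}
For $l\in[n]$, cut $\{2l-1,\dots,2n\}$ into intervals, called the \emph{blocks of row $l$}, whose last elements are the $t$ with $(l,t)\in O$. We define words $\sigma_n,\dots,\sigma_1$ as follows. Put $\sigma_n=1\,\ov1\cdots n\,\ov n$. To obtain $\sigma_{l-1}$ from $\sigma_l$, view the blocks of row $l$ as sets of positions, and move the first letter of each block to the end of that block. These words are a variant of the pipe dreams of \cite{Mak22b,MM24}.

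Let $A_{l,t}$ be the set of the first $t$ letters of $\sigma_l$, with $A_{l,t}=E_n$ for $t\ge2n$. By construction,
\begin{equation}\label{Eq:Growth}
A_{l,2l}=E_l,\qquad A_{l,t}\subseteq A_{l+1,t+1}.
\end{equation}

\begin{definition}
The cone $\cK_O\subseteq W$ is defined by one inequality for each pair $(l,t)$ with $1\le l<n$ and $2l\le t<2n$. If $x$ and $x'$ are the letters of $\sigma_l$ in positions $t$ and $t+1$, the inequality is
\begin{align}
w_{l,x}+w_{l+1,x'}&\le w_{l,x'}+w_{l+1,x}&&\text{if }t>2l,\label{Eq:Facet1}\\
w_{l,\ov l}+w_{l+1,x'}&\le2w_{l,x'}+w_{l+1,\ov{x'}}&&\text{if }t=2l.\label{Eq:Facet2}
\end{align}
\end{definition}

\begin{example}
For the smallest $O$, the word $\sigma_l$ is $1\,\ov1\cdots l\,\ov l$ followed by $\ov{l+1},\dots,\ov n$ and then by $n,\dots,l+1$. Put $d_{i,j}=w_{i,j+1}$ for $j<n$ and $d_{i,\ov j}=w_{i,\ov j}$. Then $\cK_O$ is the cone $\cK_{2n}$ of \cite{BF23}: the inequalities \eqref{Eq:Facet1} are their families (A), (B), (C), and \eqref{Eq:Facet2} is their family (D).
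\end{example}

For the same pairs $(l,t)$, define $w^{l,t}\in W$ by $w^{l,t}_{i,x}=1$ if $i\le l$ and $x\notin A_{l,t}$, and $w^{l,t}_{i,x}=0$ otherwise. Let $W_0$ be the $n$-dimensional space of torus weights $w_{i,x}=\xi_x-\xi_i$, where $\xi_{\ov x}=-\xi_x$. Each $p_J$ is homogeneous for the weights in $W_0$.

\begin{lemma}\label{Lem:Simplicial}
The cone $\cK_O$ is full dimensional, with lineality space $W_0$. Modulo $W_0$ it is simplicial with rays $w^{l,t}$, and each defining inequality gives a facet.
\end{lemma}

\begin{proof}
In \eqref{Eq:Facet2} we have $x'\in E_{l+1}$ by \eqref{Eq:Growth}. Substitution now shows that $w^{l,t}$ satisfies the inequality indexed by $(l,t)$ strictly, and all the others with equality. All of them are equalities on $W_0$. Since $n(n-1)+\dim W_0=\dim W$, the lemma follows.
\end{proof}

\begin{theorem}\label{Thm:Facets}
There is a maximal prime cone $\cC_O$ of $\Trop$ which the projection $w_{i,x}=\bv([i-1]\cup\{x\})$ maps isomorphically onto $\cK_O$. Its facets are given by \eqref{Eq:Facet1} and \eqref{Eq:Facet2}. Modulo its lineality space, its rays are spanned by the vectors
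\begin{equation}\label{Eq:Rays}
\rho_{l,t}(J)=\max\big(0,\ \min(l,|J|)-|J^+\cap A_{l,t}|\big),\qquad1\le l<n,\quad2l\le t<2n.
\end{equation}
Its initial ideal defines the toric variety of $Q_O(\lambda)$, for any regular $\lambda$. Finally, $\cC_O=\cC_{O'}$ if and only if $O$ and $O'$ agree outside the first row of $P$.
\end{theorem}

\subsection{Initial terms}
Let $J$ be admissible, with $|J|=k$. For $l\le k$, let $B_l$ consist of the first $l$ elements of $J$ in the word $\sigma_l$, and put $B_0=\emptyset$. If $B_l=J\cap A_{l,t}$, then by \eqref{Eq:Growth} the set $J\cap A_{l+1,t+1}$ contains $B_l$ and has at most $l+1$ elements. Hence $B_l\subset B_{l+1}$ for $l<k$.

Write $B_l\setminus B_{l-1}=\{x_l\}$. Admissibility gives $J\cap E_{l-1}\subseteq B_{l-1}$, so $\|x_l\|\ge l$. Define
\[
z^{m(J)}=z_{1,x_1}\cdots z_{k,x_k}.
\]
Then
\begin{equation}\label{Eq:Pairing}
\langle w^{l,t},m(J)\rangle=|B_{\min(l,k)}\setminus A_{l,t}|=\rho_{l,t}(J).
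\end{equation}

\begin{proposition}\label{Prop:Initial}
If $w$ is in the interior of $\cK_O$, then $\ini_w(p_J)=\pm z^{m(J^+)}$ for all $J\in\cP$.
\end{proposition}

\begin{proof}
By Lemma \ref{Lem:Simplicial} and \eqref{Eq:Pairing}, it suffices to prove two statements. The first is that $z^{m(J^+)}$ has coefficient $\pm1$ in $p_J$. The second is that every monomial of $p_J$ has $w^{l,t}$-weight at least $\rho_{l,t}(J)$.

\emph{The coefficient.} Let $J$ be admissible. Lemma \ref{Lem:Dep} with $\gamma_i=i$ shows that the terms of the determinant containing a dependent entry do not contribute to $z^{m(J)}$. The other nonzero terms are distinct monomials, so the coefficient is $\pm1$.

For arbitrary $J$, let $\tau_J$ be the specialization setting $z_{i,x}=0$ whenever $i\le q<\|x\|$ for some zero $q$ of $J$. By \eqref{Eq:Iso} and descending induction on $i$, it also kills $z_{j,\ov i}$ for $i\le q<j$. So $\tau_J(Z)$ is block diagonal.

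For consecutive zeros $q<q'$, the rows $q+1,\dots,q'$ of $\tau_J(Z)$ span a Lagrangian subspace in the coordinates $E=E_{q'}\setminus E_q$. Such a subspace is its own orthogonal complement, so its Pl\"ucker coordinates indexed by $I$ and by $E\setminus\ov I$ agree up to sign. On $E$, the set $J^+$ coincides with $J$ or with the complement of $\ov J$, according to the sign of $h(J)$ between $q$ and $q'$. After the last zero it coincides with $J$. Therefore
\begin{equation}\label{Eq:Tau}
\tau_J(p_J)=\pm\tau_J(p_{J^+}).
\end{equation}
If $I$ is admissible and every zero $q$ of $J$ is a zero of $I$, then $B_q=I\cap E_q$ for these $q$. So $\tau_J$ does not kill $z^{m(I)}$. Taking $I=J^+$ proves the first statement.

\emph{The estimate.} Put $A=A_{l,t}\supseteq E_l$ and $k=|J|$. Let $q$ be the least zero of $J$ with $q\ge l$, or $q=n$ if there is none.

Suppose that $A\not\subseteq E_q$. Then $q<n$ is a zero. By \eqref{Eq:Growth}, the set $A_{q,t+q-l}$ contains $A$, and hence it also contains $E_q$. Thus $|E_q\setminus A|\le q-l$. Since $|J^+\cap E_q|=q$, we get $|J^+\cap A|\ge l$ and $\rho_{l,t}(J)=0$. There is nothing to prove in this case.

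Now let $A\subseteq E_q$. Multiply each variable of $w^{l,t}$-weight $1$ by a parameter $\varepsilon$. The resulting matrix $Z(\varepsilon)$ is polynomial in $\varepsilon$. The rows of $Z(0)$ are independent and pairwise orthogonal, and the first $l$ rows are supported on $A$. The order of $p_J$ in $\varepsilon$ is at least the corank of the submatrix of $Z(0)$ with rows $[k]$ and columns $J$.

If $h_l(J)\ge0$, then $|J^+\cap A|=|J\cap A|$. The corank is at least $\min(l,k)-|J\cap A|$, as required.

If $h_l(J)<0$, then $J^+$ coincides with the complement of $\ov J$ on $E_q\setminus E_l$. Also $|J^+\cap E_l|=l+h_l(J)=|E_l\setminus\ov J|$. Hence $|J^+\cap A|=|A\setminus\ov J|$. In the span of the first $l$ rows of $Z(0)$, the vectors $v$ supported on $\ov J$ form a subspace of dimension at least $l-|A\setminus\ov J|$. For each such $v$, the form $\omega(v,\cdot)$ is a linear relation among the columns $J$ of $Z(0)$. So the corank is at least $l-|J^+\cap A|$.
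\end{proof}

\subsection{Proof of Theorem \ref{Thm:Facets}}
We first identify the exponents $m(J)$. For admissible $J$, let $t_i$ be the position in $\sigma_i$ of the last element of $B_i$, and let $s_i$ be the position of $x_i$ in $\sigma_i$. Then $t_i\ge s_i\ge2i-1$. Put $t_0=-\infty$. We claim that $t_i>t_{i-1}$ and
\begin{equation}\label{Eq:Positions}
s_i=\begin{cases}t_i&\text{if }t_i>t_{i-1}+1,\\
\text{the first element of the block of row $i$ containing }t_i&\text{if }t_i=t_{i-1}+1.\end{cases}
\end{equation}

This is clear for $i=1$. Let $i>1$ and $t=t_{i-1}$. If $t\le2i-2$, or if $t$ ends a block of row $i$, then $A_{i,t}=A_{i-1,t}$ and so $s_i=t_i>t$. This agrees with \eqref{Eq:Positions}. Otherwise $A_{i,t+1}=A_{i-1,t}\cup\{x\}$, where $x$ is the first letter of $\sigma_i$ in the block containing $t$. Moreover, position $t+1$ of $\sigma_i$ holds an element of $B_{i-1}$. If $x\in J$, then $t_i=t+1$ and $x_i=x$. If $x\notin J$, then $s_i=t_i>t+1$. This proves the claim.

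Thus $J\mapsto(t_1,\dots,t_k)$ is an injection from admissible sets to one-column King tableaux. By counting, it is a bijection.

Write $m_{i,s}$ for the exponent in $z^m$ of $z_{i,x}$, where $x$ is the $s$-th letter of $\sigma_i$. Define a linear map $\Lambda$ by
\[
\Lambda(m)_{i,t}=\sum_{s\le t}m_{i,s}\quad\text{for }(i,t)\in O,\qquad\Lambda(m)_{i,t}=m_{i,t+1}\quad\text{for }(i,t)\notin O.
\]
It is unimodular, because it determines the sum of $m$ over each block and all entries of the block but the first.

Let $g$ be the lattice point of the column $(t_1,\dots,t_k)$. We check that $\Lambda(m(J))=\phi(g)$. Both are $0/1$ vectors that vanish in the rows $i>k$. For $(i,t)\in O$ we have $s_i\le t$ if and only if $t_i\le t$, since $s_i$ and $t_i$ lie in the same block. For $(i,t)\notin O$, the position $t+1$ does not begin a block. So $s_i=t+1$ if and only if $t_i=t+1>t_{i-1}+1$, which is the condition $\phi(g)_{i,t}=1$.

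The $0/1$ vectors of the columns of a King tableau have nested supports, so $\phi$ is additive on them. Hence every lattice point of $Q_O(\lambda)$ is a sum of vectors $\Lambda(m(J))$ of total degree $\lambda$. There are $\dim V_\lambda$ such points. By Proposition \ref{Prop:Initial}, each interior point $w$ of $\cK_O$ is a sagbi weight, and $\cK_O\subseteq\cK(w)$.

For the reverse inclusion, we read off the inequalities of $\cK_O$ from two minors. Up to sign and the factor $p_{[l-1]}$, the minors $p_{[l-1]\cup\{x,x'\}}$ and $p_{[l-1]\cup\{\ov l,x'\}}$ are
\[
z_{l,x}z_{l+1,x'}-z_{l,x'}z_{l+1,x}\qquad\text{and}\qquad z_{l,\ov l}\,z_{l+1,x'}-z_{l,x'}z_{l+1,\ov l}.
\]
In both cases the first term is the initial one. The first minor gives \eqref{Eq:Facet1}. By \eqref{Eq:Iso}, the second contains the monomial $z_{l,x'}^2z_{l+1,\ov{x'}}/z_{l,l}$, which gives \eqref{Eq:Facet2}. So $\cK(w)=\cK_O$.

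Lemma \ref{Lem:Cone} now provides the cone $\cC_O$. Lemma \ref{Lem:Simplicial} and \eqref{Eq:Pairing} give its facets and rays. For every $\lambda$, the map $\Lambda$ identifies the monomials of degree $\lambda$ in its toric ring with the lattice points of $Q_O(\lambda)$. This identifies the toric variety.

Finally, at an interior point of $\cK_O$ the numbers $w_{l,x}-w_{l+1,x}$, $x\notin E_l$, increase along $\sigma_l$. So the cone determines the words $\sigma_l$, and conversely. These words are equivalent to the blocks of rows $2,\dots,n$. The number of choices is $\prod_{l=2}^n2^{2n-2l+1}=2^{(n-1)^2}$. \qed

\subsection{Straightening}
We record a consequence for use in the next section.

\begin{corollary}\label{Cor:Straight}
For $J\in\cP$ we have $p_J=\pm p_{J^+}+\sum_I\alpha_Ip_I$. The sum is over admissible sets $I$ with the same size and the same unpaired elements as $J$, such that $h_l(I)\ge h_l(J^+)$ for all $l$, and $h_q(I)>0$ for some zero $q$ of $J$.
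\end{corollary}

\begin{proof}
Fix any $O$. The $p_I$ with $I$ admissible of size $|J|$ have distinct initial terms, so they form a basis in degree $\omega_{|J|}$. Write $p_J=\sum\alpha_Ip_I$. Torus weights show that only sets with the same unpaired elements as $J$ occur.

For generic $w\in\cK_O$ we have $\langle w,m(J^+)\rangle=\min_{\alpha_I\ne0}\langle w,m(I)\rangle$. By continuity this holds on all of $\cK_O$. Taking $w=w^{l,2l}$ gives $h_l(I)\ge h_l(J^+)$.

Now apply $\tau_J$. It kills $p_I$ if $h_q(I)>0$ for some zero $q$ of $J$. The other $\tau_J(p_I)$ keep their initial terms, so they are linearly independent. We conclude by \eqref{Eq:Tau}.
\end{proof}

\section{Cones from a hyperplane arrangement}\label{Sec:Arr}

In this section $n\ge4$, and we rename the columns. Column $n$ is written $*$. The columns $1,\ov1,\dots,n-1,\ov{n-1},\ov n$ become the \emph{letters} $1,2,\dots,2n-1$, in this order. Put
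\[
a=2n-3,\qquad b=2n-2,\qquad c=2n-1.
\]
Thus $E_l=[2l]$ for $l<n$, and the last two symplectic pairs are $\{a,b\}$ and $\{*,c\}$.

\subsection{A family of weights}
Let $\beta\in W$ be the weight of Lemma \ref{Lem:Dep} with $\gamma_i=\min(i,n-1)$, normalized by adding constants to its rows. Let $\widetilde Z$ be obtained from $Z$ by replacing all dependent entries by $0$, except for
\[
z_{n,b}=(z_{n-1,c}\,z_{n,*}-z_{n-1,*}\,z_{n,c})/z_{n-1,a}.
\]
Row $i$ of $\widetilde Z$ is supported on $*$ and the letters $\ge f_i$, where $f_i=2i-1$ for $i<n$ and $f_n=b$. By Lemma \ref{Lem:Dep}, $\ini_\beta(p_J)$ is the corresponding minor $\tilde p_J$ of $\widetilde Z$ whenever that minor is nonzero. Discarding $z_{n,b}$ as well would give a degeneration to a type ${\tt A}$ Schubert variety, as in \cite{MM24}.

For $w\in W$ put $w_{n,b}=w_{n-1,*}+w_{n,c}-w_{n-1,a}$ and $\delta_l(x)=w_{l,x}-w_{l+1,x}$. Let $\cU\subseteq W$ be the open cone defined by
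\begin{equation}\label{Eq:U}
\delta_l(*)<\delta_l(f_{l+1})<\delta_l(f_{l+1}+1)<\dots<\delta_l(c),\qquad1\le l<n.
\end{equation}
The consecutive differences in \eqref{Eq:U} can be prescribed arbitrarily, by choosing the $w_{l,t}$, $t\ge f_{l+1}$, for $l=n-1,\dots,1$ in turn. For $w\in\cU$ we have
\begin{equation}\label{Eq:Subst}
\ini_w(z_{n,b})=-z_{n-1,*}\,z_{n,c}/z_{n-1,a},
\end{equation}
which has weight $w_{n,b}$.

Let $J$ be admissible, and write $J\setminus\{*,c\}=\{K_1<K_2<\cdots\}$. The \emph{path} of $J$ runs through the vertices $(t,|J\cap[t]|)$, $0\le t\le b$. Its edges are \emph{flat} or \emph{rising}, and its height never exceeds $n-1$. We call the vertices $G_j=(f_j-1,j-1)$, $j\in[n]$, the \emph{gates}. The path starts at $G_1$, and it passes through $G_{i+1}$ exactly when $K_i$ exists and $K_i<f_{i+1}$. Let $j(J)$ be the index of its last gate.

\begin{lemma}\label{Lem:Star}
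Let $w\in\cU$ and let $J$ be admissible. The determinant $\tilde p_J$ has a unique nonzero term of least weight. In this term the letters increase down the rows, and $*$, if present, is in row $j(J)$. The initial form $\ini_w(\tilde p_J)$ is obtained from this term by the substitution \eqref{Eq:Subst}.
\end{lemma}

\begin{proof}
Nonzero terms exist because $J$ is admissible. Take one of least weight. If rows $i<i'$ carried letters $t>t'$, exchanging them would give a nonzero term whose weight is smaller by $\sum_{l=i}^{i'-1}(\delta_l(t)-\delta_l(t'))>0$. So the letters increase.

Let $*$ be in row $j$. Then $K_i\ge f_{i+1}$ for $i\ge j$. If $j>1$, the letter in row $j-1$ is smaller than $f_j$, since otherwise exchanging it with $*$ would lower the weight. Hence $j=j(J)$.
\end{proof}

We denote the exponent of this initial term by $\tilde m(J)$.

\subsection{Counting initial monomials}
The next proof is a form of jeu de taquin, written in terms of paths.

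\begin{proposition}\label{Prop:Count}
The sums of degree $\lambda$ of vectors $\tilde m(J)$, with $J$ admissible, take at least $\dim V_\lambda$ values.
\end{proposition}

\begin{proof}
Let $T$ be a King tableau of shape $\lambda$ in the alphabet $1<\dots<b<*<c$. Its columns $J$ give $\lambda_1$ paths. We label the end of each path by $J\cap\{*,c\}$. An edge of a path is \emph{red} if the label contains $*$ and the edge comes after the last gate of the path. All other edges are \emph{blue}. Edges are counted with multiplicity.

At a vertex we may permute the initial segments of the paths through it, keeping the final segments and their labels. The new labelled paths again come from admissible sets of total degree $\lambda$. The colour of the edge by which a path enters a vertex depends only on the final segment from that vertex on, and on the label. We treat the vertices from right to left, and at each one we give the flat incoming edges to red paths as far as possible. This achieves the following condition:
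\begin{equation}\label{Eq:Rule}
\text{no vertex is entered by both a red rising edge and a blue flat edge.}
\end{equation}

Let $e=(e_{i,x})$ be the sum, over the resulting sets, of the exponents of the terms in Lemma \ref{Lem:Star}, with $z_{n,b}$ treated as a variable. Let $e'$ be the corresponding sum of the $\tilde m(J)$. We show that $e'$ determines $T$.

\emph{The vector $e$ determines $T$.} A blue rising edge entering $(t,i)$ puts the letter $t$ in row $i$, and a red one puts it in row $i+1$. Hence $e_{i+1,t}$ is the number of blue rising edges leaving $(t-1,i)$ plus the number of red rising edges entering $(t,i)$. By \eqref{Eq:Rule}, if $B$ blue edges leave $(t-1,i)$, then the number of them that rise is
\begin{equation}\label{Eq:Min}
\min(B,e_{i+1,t}).
\end{equation}
Exactly $e_{j,*}$ paths turn red at $G_j$, and there are no other changes of colour. Starting with $\lambda_1$ paths at the origin and moving to the right, we therefore recover the blue and red multiplicities of every edge.

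The total multiplicities give the number of entries $t\le b$ in each row of $T$. The last edge of a path is red exactly when its label contains $*$, so we also obtain the number of entries $*$ in each row. Row $i$ has $e_{i,c}$ entries $c$. These numbers determine $T$.

\emph{The vector $e'$ determines $e$.} Put $\kappa=e_{n,b}$. By \eqref{Eq:Subst},
\[
e_{n-1,a}=e'_{n-1,a}+\kappa,\qquad e_{n-1,*}=e'_{n-1,*}-\kappa,\qquad e_{n,c}=e'_{n,c}-\kappa,
\]
and all other coordinates of $e'$ agree with those of $e$. The procedure above finds the number $g$ of paths through $G_{n-1}=(a-1,n-2)$ from these other coordinates alone.

Every path through $G_n=(a,n-1)$ arrives from $G_{n-1}$ by a blue edge. By \eqref{Eq:Min} there are $\min(g-e_{n-1,*},e_{n-1,a})$ such paths, and $e_{n,*}$ of them turn red at $G_n$. No path rises from $G_n$. Applying \eqref{Eq:Min} at $G_n$, we obtain
\begin{align*}
0&=\min(g-e_{n-1,*}-e_{n,*},\ e_{n-1,a}-e_{n,*},\ e_{n,b})\\
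&=\kappa+\min(g-e'_{n-1,*}-e'_{n,*},\ e'_{n-1,a}-e'_{n,*},\ 0).
\end{align*}
So $e'$ determines $\kappa$, and hence $e$.
\end{proof}

\subsection{The arrangement}
Let $\mathcal D$ be the set of admissible $K\subseteq E_{n-2}$ with $|K|=n-3$. For $K\in\mathcal D$ define a linear form on $W$ by
\[
\ell_K(w)=\big\langle w,\ \tilde m(K\cup\{a,b\})-\tilde m(K\cup\{*,c\})\big\rangle.
\]
For $1\le i\le n-3$ put $u_{i,2i+1}=\delta_i(2i+1)-\delta_i(*)$, and $u_{i,t}=\delta_i(t)-\delta_i(t-1)$ for $2i+1<t\le c$. Put also
\[
\theta=\big(\delta_{n-1}(c)-\delta_{n-1}(b)\big)-\big(\delta_{n-2}(a)-\delta_{n-2}(*)\big).
\]
As $w$ ranges over $\cU$, the $u_{i,t}$ take arbitrary positive values and, independently, $\theta$ takes any real value.

Let $j=j(K)$. By Lemma \ref{Lem:Star},
\[
\ell_K=\sum_{i=j}^{n-3}\delta_i(K_i)+w_{n-2,a}+w_{n-1,b}-w_{j,*}-w_{n-1,c}.
\]
We substitute $w_{j,*}=w_{n-1,*}+\sum_{l=j}^{n-2}\delta_l(*)$ and $w_{n-1,b}=\delta_{n-1}(b)+w_{n,b}$, and use the definition of $w_{n,b}$. This gives
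\begin{equation}\label{Eq:Ell}
\ell_K=\sum_{(i,t)\in Y_K}u_{i,t}-\theta,\qquad Y_K=\{(i,t)\mid j(K)\le i\le n-3,\ \ 2i<t\le K_i\}.
\end{equation}
A \emph{region} is a connected component of the complement in $\cU$ of the hyperplanes $\ell_K=0$, $K\in\mathcal D$.

\begin{proposition}\label{Prop:Regions}
Let $\cR$ be a region and $w\in\cR$. For $R\gg0$, the weight $w+R\beta$ is a sagbi weight, and its maximal prime cone $\cC_\cR$ depends only on $\cR$. Distinct regions give distinct cones, all with the same toric ring. Each hyperplane $\ell_K=0$ that supports a facet of $\ov\cR$ gives a facet of $\cC_\cR$.
\end{proposition}

\begin{proof}
We compute $\ini_\beta(p_J)$ for arbitrary $J$ from Corollary \ref{Cor:Straight}. For admissible $I$, the $\beta$-weight of $\tilde p_I$ is $\sum_{l\le n-2}h_l(I)$ plus a constant depending only on $|I|$. The $\tilde p_I$ of a given size are linearly independent, since the $\tilde m(I)$ are distinct by Proposition \ref{Prop:Count}.

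So a set $I\ne J^+$ contributes only if $h_l(I)=h_l(J^+)$ for all $l\ne n-1$ and $h_{n-1}(I)>h_{n-1}(J)=0$. Since $I$ and $J^+$ have the same unpaired elements, this forces $J^+=K\cup\{a,b\}$ and $I=K\cup\{*,c\}$ with $K\in\mathcal D$. Thus either $\ini_\beta(p_J)=\pm\tilde p_{J^+}$, or
\begin{equation}\label{Eq:Two}
\ini_\beta(p_J)=\pm\tilde p_{K\cup\{a,b\}}+\alpha\,\tilde p_{K\cup\{*,c\}}\qquad\text{with }K\in\mathcal D,\ \alpha\ne0.
\end{equation}

Every $K\in\mathcal D$ occurs in \eqref{Eq:Two}. To see this, take $J=E_{n-2}\setminus\ov K$. Then $h_l(J)=-h_l(K)$ for $l\le n-2$, so $J^+=K\cup\{a,b\}$. The symplectic permutation exchanging the last two pairs preserves $\ideal$ and fixes $X_J$. It permutes the admissible sets $I$ with $h_{n-2}(I)\ge1$, and these include all sets in the expansion of $p_J$. By uniqueness of the expansion, $\alpha=\pm1$.

The two minors in \eqref{Eq:Two} have no common monomial, since they involve different columns and no dependent entries. By Lemma \ref{Lem:Star}, for $w\in\cR$ each $\ini_w\ini_\beta(p_J)$ is a multiple of a single $z^{\tilde m(I)}$ with $I$ admissible. These terms determine the signs of the $\ell_K(w)$, and are determined by them. For $R\gg0$ we have $\ini_{w+R\beta}(p_J)=\ini_w\ini_\beta(p_J)$. Proposition \ref{Prop:Count} and Lemma \ref{Lem:Cone} now give all assertions but the last.

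Let $\cK=\cK(w+R\beta)$. One of the two inequalities $\pm\ell_K\ge0$ is among its defining inequalities, and $\ell_K(\beta)=0$. The defining inequalities that are equalities at $\beta$ hold on $\ov\cR$, and the others are strict at $\beta$. Hence a bounded piece of a facet of $\ov\cR$, translated by a large multiple of $\beta$, lies in $\cK$. This proves the last assertion.
\end{proof}

\subsection{Proof of the lower bound in Theorem \ref{Thm:Main} (1)}
We count regions by a binary encoding, in the spirit of the classical lower bounds for the number of threshold functions \cite{Mur71}. Let $n$ be large and $r=\lfloor n/3\rfloor$. Put
\[
\Gamma=\{(i,t)\mid r<i\le n-3,\ \ 2i+2\le t\le n-1+i\},
\]
and let $s=|\Gamma|=\binom{n-2-r}{2}$ and $M=\lfloor(2^r-1)/s\rfloor$.

Choose $u_{i,t}\in[M]$ freely for $(i,t)\in\Gamma$. Set $u_{i,2i+2}=2^{i-1}$ for $i\le r$, set all other $u_{i,t}$ equal to $1$, and put $\theta=n-3+2^r-\frac12$. No $\ell_K$ vanishes, so each of the $M^s$ choices defines a region. We show that the region determines the choice.

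Consider the $K\in\mathcal D$ with $K_i\ge2i+1$ for all $i$, and $K_i\le2i+2$ for $i\le r$. They have $j(K)=1$. The head $(K_1,\dots,K_r)$ and the tail $(K_{r+1},\dots,K_{n-3})$ can be chosen independently. By \eqref{Eq:Ell},
\[
\ell_K=H+\Sigma-2^r+\tfrac12,\qquad\Sigma=\sum_{(i,t)\in Y_K\cap\Gamma}u_{i,t}.
\]
Here $H$ runs through $0,\dots,2^r-1$ as the head varies, while $\Sigma$ depends only on the tail and satisfies $0\le\Sigma<2^r$. For a fixed tail, exactly $\Sigma$ heads give $\ell_K>0$. So the region determines $\Sigma$ for every tail.

Given $(i,t)\in\Gamma$, take the two tails with $K_l=2l+1$ for $r<l<i$, with $K_i\in\{t-1,t\}$, and with $K_l=n-1+l$ for $l>i$. Their sums $\Sigma$ differ by $u_{i,t}$. Hence the $M^s$ regions are distinct. By Proposition \ref{Prop:Regions},
\[
\log_2N(n)\ge s\log_2M=\Big(\frac29+o(1)\Big)n^2\cdot\Big(\frac13-o(1)\Big)n.
\]
This is the required bound. \qed

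\subsection{Proof of Theorem \ref{Thm:Main} (2)}
There are $\mathrm{Cat}_{n-2}$ sets $K\in\mathcal D$ with $K_i\ge2i+1$ for all $i$. Their sets $Y_K$ are distinct and have fewer than $n^2$ elements. So for some $d$, at least $\mathrm{Cat}_{n-2}/n^2$ distinct sets $Y_K$ have $d$ elements.

Let $\cR$ be the region given by $u_{i,t}=1$ for all $(i,t)$ and $\theta=d+\frac12$. On $\cR$ we have $\ell_K<0$ if and only if $|Y_K|\le d$. Fix $K$ with $|Y_K|=d$, and let $0<\eta<1/d$. Put $u=1+\eta$ on $Y_K$, $u=1$ elsewhere, and $\theta=d+\eta d$. Then for $K'\in\mathcal D$,
\[
\ell_{K'}=(|Y_{K'}|-d)-\eta\,|Y_K\setminus Y_{K'}|.
\]
This is zero if $Y_{K'}=Y_K$, and otherwise it has the same sign as on $\cR$. So $\ell_K=0$ supports a facet of $\ov\cR$. Proposition \ref{Prop:Regions} completes the proof. \qed

\section{An upper bound for the number of maximal prime cones}\label{Sec:Upper}

We return to the notation of Section \ref{Sec:Prelim} and put $d=n^2$. Setting all $z_{i,i}=1$ turns the $p_J$ into polynomials on $\mathbb A^d$. Let $U\subseteq\mathbb A^d$ be the open set where none of them vanishes. By \eqref{Eq:Basic}, the map $p=(p_J):U\to(\CC^*)^{\cP}$ is an embedding.

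Let $\ov U$ be a smooth projective compactification of $U$ whose boundary $D$ is a simple normal crossing divisor. The space $H^0(\ov U,2(K_{\ov U}+D))$ does not depend on the choice of $\ov U$. Its dimension $\ov P_2(U)$ is the second logarithmic plurigenus of $U$.

We use the following extension of Koll\'ar's vanishing theorem, due to Ambro and Fujino.

\begin{theorem}[{see \cite[Theorem 1.1]{Fuj09}}]\label{Thm:Vanishing}
Let $X$ be a smooth complex projective variety and $\Delta$ a reduced simple normal crossing divisor on $X$. Let $g:X\to Y$ be a morphism to a projective variety and $\mathcal H$ an ample line bundle on $Y$. Then $H^i(Y,g_*\cO_X(K_X+\Delta)\otimes\mathcal H)=0$ for $i>0$.
\end{theorem}

\subsection{The logarithmic Gauss map}
As in geometric tropicalization \cite{HKT09}, we represent cones by boundary divisors. We then separate these divisors by the logarithmic Gauss map, which for hypersurfaces goes back to \cite{Kap91}.

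\begin{proposition}\label{Prop:Genus}
We have $N(n)\le\ov P_2(U)$.
\end{proposition}

\begin{proof}
\emph{A divisor for each cone.} Let $\cC$ be a maximal prime cone, and let $L_\cC\subseteq\CC^{\cP}$ be its complex span. In the torus $\{X_{[k]}=1\text{ for all }k\}\subseteq(\CC^*)^{\cP}$, the initial ideal of $\cC$ defines an irreducible variety $T_\cC$ of dimension $d$. It is stable under the $d$-dimensional subtorus with Lie algebra $L_\cC$, so it is a coset of that subtorus. Since the initial ideal is prime and multihomogeneous, $T_\cC$ determines it, and hence determines $\cC$.

Parametrize $T_\cC$ by $X_J=\alpha_Jy^{m_J}$, where the $m_J$ generate $\mathbb Z^d$. Choose a nonzero rational point $\bv$ in the relative interior of $\cC$. After rescaling $\bv$ and changing the basis of $\mathbb Z^d$, we may assume that $\bv(J)$ is the first coordinate of $m_J$.

The filtration of $\mathcal S/\ideal$ by $\bv$-weight has the domain $\mathcal S/\ini_\bv(\ideal)$ as its associated graded ring. So it defines a valuation \cite{KM19}, which induces a valuation $\nu$ on $\CC(U)$. Lift $y_1,\dots,y_d$ to scalar multiples of Laurent monomials in the $p_J$. Then
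\begin{equation}\label{Eq:Local}
p_J=\alpha_Jy^{m_J}(1+\eta_J),\qquad\nu(\eta_J)>0.
\end{equation}
Here $\nu(y_1)=1$, while $y_2,\dots,y_d$ have value $0$ and algebraically independent residues. Thus $\nu$ is divisorial. Its centre lies outside $U$, because the unit $y_1$ has nonzero value.

Let $\gamma:U\to\mathrm{Gr}(d,\CC^{\cP})$ send a point to the image of its tangent space under $(\dlog p_J)_J$. By resolution of singularities we may choose $\ov U$ so that $\gamma$ extends to $\ov U$, and so that for each $\cC$ the valuation $\nu$ is the order along a component $F_\cC$ of $D$.

At the generic point of $F_\cC$, the forms $\dlog y_i$ are a basis of $\Omega^1(\log D)$. The forms $\dlog(1+\eta_J)$ vanish along $F_\cC$ as sections of this bundle. So \eqref{Eq:Local} has two consequences:
\begin{enumerate}
\item[(i)] $\gamma$ maps $F_\cC$ to the point $L_\cC$;
\item[(ii)] some wedge product of $d$ forms $\dlog p_J$ is a global section of $\cO(K_{\ov U}+D)$ that does not vanish identically on $F_\cC$.
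\end{enumerate}

The map $T_{\ov U}(-\log D)\to\cO^{\cP}$ given by the $\dlog p_J$ lands in the pullback of the tautological subbundle over $U$, and hence everywhere. Taking determinants gives an injection
\begin{equation}\label{Eq:Det}
\gamma^*\cO(1)\hookrightarrow\cO(K_{\ov U}+D).
\end{equation}

\emph{Separating the cones.} Let $\ov U\xrightarrow{g}Y\to\mathrm{Gr}(d,\CC^{\cP})$ be the Stein factorization of $\gamma$. By (i), each $g(F_\cC)$ is a point. We claim that these points are distinct. We only need to treat cones $\cC\ne\cC'$ with the same span $L$.

In this case $T_\cC$ and $T_{\cC'}$ are different cosets of one subtorus. So there is a Laurent monomial $\chi$ in the $p_J$, with exponent vector annihilating $L$, that takes different constant values on $F_\cC$ and $F_{\cC'}$. The section $\dlog\chi$ of $\Omega^1(\log D)$ vanishes at every point of $\gamma^{-1}(L)$. Its residues vanish at such a point, so $\chi$ is a unit there. The derivative of $\chi$ along the stratum of $(\ov U,D)$ through the point also vanishes. Hence $\chi$ takes finitely many values on $\gamma^{-1}(L)$, and it is constant on each connected component. So $F_\cC$ and $F_{\cC'}$ lie in different components, which proves the claim.

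\emph{Applying the vanishing theorem.} Put $F=\sum_\cC F_\cC$, and define $\mathcal Q$ by the exact sequence
\[
0\to g_*\cO(K_{\ov U}+D-F)\to g_*\cO(K_{\ov U}+D)\to\mathcal Q\to0.
\]
The sheaf $\mathcal Q$ is supported on the $N(n)$ points $g(F_\cC)$. By (ii), it is nonzero at each of them. Let $\mathcal H$ be the pullback of $\cO(1)$ to $Y$, which is ample. Twist the sequence by $\mathcal H$ and apply Theorem \ref{Thm:Vanishing} with $\Delta=D-F$. Together with \eqref{Eq:Det}, this gives
\[
N(n)\le h^0(Y,\mathcal Q\otimes\mathcal H)\le h^0\big(\ov U,\cO(K_{\ov U}+D)\otimes\gamma^*\cO(1)\big)\le\ov P_2(U).\qedhere
\]
\end{proof}

\subsection{Proof of the upper bound in Theorem \ref{Thm:Main} (1)}
By \eqref{Eq:Iso}, the entries of $Z$ have degree at most $n$ on $\mathbb A^d$. So $\Pi=\prod_{J\in\cP}p_J$ has degree less than $n^24^n$.

A section of $\cO(2(K_{\ov U}+D))$ has poles of order at most $2$ along each component of $\mathbb P^d\setminus U$. It therefore has the form $f\,\Pi^{-2}(dz)^{\otimes2}$, where $f$ is a polynomial and $dz$ is the standard volume form. The condition at infinity reads $\deg f-2\deg\Pi+2(d+1)\le2$, so $\deg f\le2\deg\Pi$. By Proposition \ref{Prop:Genus},
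\[
N(n)\le\ov P_2(U)\le(2\deg\Pi+1)^d\le(2n^24^n)^{n^2}.
\]
This completes the proof of Theorem \ref{Thm:Main}. \qed

\end{document}
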